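\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\lead{lead}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title[Recovery of layered media from phaseless reflectivity]{Unique recovery of layered media on a substrate from phaseless reflectivity measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

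\begin{document}

\begin{abstract}
We consider the phase problem of X-ray and neutron reflectometry for slab models: stacks of homogeneous, possibly absorbing layers with N\'evot--Croce interfacial roughness.
We prove that whenever the substrate differs from the ambient medium, one reflectivity curve determines the number of layers and all their parameters.
No genericity assumption, reference layer or intensity calibration is needed.
If a model has $p$ parameters, then $p+1$ generic samples of the curve identify it, and $2p+1$ generic samples identify all such models at once.
The substrate is essential: without it, arbitrarily many films can share a reflectivity curve, although a film with generic thicknesses is still determined up to reversal.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{slab model} $V$ with $n\geq 0$ layers consists of contrasts $v_1,\ldots,v_{n+1}\in\C$, thicknesses $d_1,\ldots,d_n>0$, and roughnesses $\sigma_0,\ldots,\sigma_n\geq0$.
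The wave arrives from an ambient medium of contrast $v_0=0$, and $v_{n+1}$ is the contrast of the half-space behind the last layer.
We always assume that adjacent media differ, $v_j\neq v_{j+1}$, and that no medium amplifies the wave, $\im v_j\leq0$.
For a normal wavenumber $k>0$, put $\kappa_j=\sqrt{k^2-v_j}$ (the principal root) and
\begin{equation}\label{eq.rho}
\rho_j=\frac{\kappa_j-\kappa_{j+1}}{\kappa_j+\kappa_{j+1}}\,e^{-2\sigma_j^2\kappa_j\kappa_{j+1}},
\qquad z_j=e^{2i\kappa_jd_j}.
\end{equation}
The reflection coefficient $R_0$ is given by Parratt's recursion~\cite{parratt}
\begin{equation}\label{eq.parratt}
R_n=\rho_n,\qquad R_j=\frac{\rho_j+z_{j+1}R_{j+1}}{1+\rho_jz_{j+1}R_{j+1}},\quad j=n-1,\ldots,0,
\end{equation}
and the measured quantity is the \emph{reflectivity} $F_V(k)=|R_0(k)|^2$.
When all $\sigma_j$ vanish, $R_0$ is exactly the reflection coefficient of the equation $-\psi''+v(x)\psi=k^2\psi$ for the step potential $v(x)$ with values $v_0,\ldots,v_{n+1}$.
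The exponential in $\rho_j$ is the N\'evot--Croce correction for rough interfaces~\cite{nevot}; we take it as part of the definition of the model.

We ask whether $F_V$ determines $V$, although the phase of $R_0$ is lost.
The answer depends on a single parameter.
We say that $V$ is \emph{on a substrate} if $v_{n+1}\neq0$, and that it is \emph{free-standing} if $v_{n+1}=0$.
We prove that every model on a substrate is determined by its reflectivity, among all slab models with any number of layers.
For free-standing models we construct large families with identical reflectivities, and prove generic uniqueness up to reversal.
To our knowledge, the first result is new even for real step potentials with sharp interfaces.

The theorems are stated in Section~\ref{sec.results} and proved in Section~\ref{sec.proofs}. Section~\ref{sec.open} lists what they leave open.
All statements are about exact data; we make no claim about stability under noise.

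\medskip
\paragraph{\textbf{Motivation.}}
Fitting~\eqref{eq.parratt} to a measured curve is the standard way to obtain the structure of thin films, multilayers and membranes by X-ray or neutron reflectometry.
Very different models often fit one curve~\cite{pershan,starostin}, and the fitting problem is commonly described as underdetermined because the phase is missing~\cite{munteanu,penkov}.
Several explanations are possible: the loss of phase, the limited range of $k$, and noise.
Our results separate them.
For a slab model on a substrate, neither the loss of phase nor the restriction to a short interval above the critical edges produces an exact ambiguity.
Competing fits within this class reflect ill-conditioning, and not a failure of identifiability.

\medskip
\paragraph{\textbf{The phase problem in reflectometry.}}
Recovering a potential on the line from the modulus of its reflection coefficient is a classical problem; see the survey~\cite{kst} and~\cite[Problem 1.2a]{novikov}.
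For general potentials the solution is not unique, since zeros of the reflection coefficient can be moved to their mirror images without changing its modulus~\cite{kst,reiss}.
The same mechanism produces distinct compactly supported potentials with the same resonances~\cite{zworski,korotyaev}.
The main uniqueness theorems therefore use more information.
Klibanov and Sacks~\cite{ks} assume partial knowledge of the potential.
Reference methods use several curves, measured with different known layers attached to the sample~\cite{majkrzak,dehaan,aktosun}.
Novikov~\cite{novikov} uses the intensity of the total wave in front of the sample.
Other results start from richer data: piecewise constant wave speeds are determined by the complex reflected field~\cite{bugarija}, and Christiansen~\cite{christiansen} studied the recovery of steplike potentials from their resonances on a four-sheeted Riemann surface.
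We also exploit the passage between these sheets, but the reflectivity does not say on which sheet a resonance lies.

For layered media and a single curve, the closest earlier work that we know is that of Sacks~\cite{sacks}, on recovering the singularities of a potential from amplitude data, and the literature on the kinematic (Born) approximation
\begin{equation}\label{eq.born}
R_0(k)\approx\frac1{4k^2}\sum_{j=0}^n(v_{j+1}-v_j)\,e^{2ikx_j-2\sigma_j^2k^2},\qquad x_j=d_1+\cdots+d_j .
\end{equation}
For sharp interfaces,~\eqref{eq.born} turns the problem into Fourier phase retrieval of a sparse signal.
That problem has generic uniqueness up to trivial symmetries~\cite{ranieri}, and also many exceptional, homometric, configurations~\cite{rosenblatt}.
One of the trivial symmetries is serious here.
A model with real contrasts has a \emph{twin}, obtained by listing the jumps $v_{j+1}-v_j$, the thicknesses and the roughnesses in reverse order.
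The twin usually describes different materials, yet it has the same kinematic reflectivity~\cite{pershan,munteanu}.
We show that, on a substrate, the full recursion~\eqref{eq.parratt} separates all twins and all homometric models.

\section{Main results}\label{sec.results}

Let $I(V)$ be the half-line of those $k>0$ such that $k^2>v_j$ for every $v_j$ that is real.
All the $\kappa_j$ are analytic on $I(V)$, and $F_V$ is defined there outside a discrete set of possible poles.
Some such restriction on $k$ is needed, because in a region of total reflection $F_V\equiv1$.
Our first theorem allows for an unknown intensity scale $c$ and a constant background $b$.

\begin{theorem}[Models on a substrate]\label{thm.main}
Let $V$ be a slab model on a substrate, and let $V'$ be any slab model. Suppose that, for some constants $c>0$ and $b\in\R$,
\begin{equation}\label{eq.data}
F_{V'}(k)=cF_V(k)+b
\end{equation}
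on a set with an accumulation point in $I(V)\cap I(V')$. Then $V'=V$, $c=1$ and $b=0$.
\end{theorem}

In particular, a real step potential with finitely many steps, which vanishes on the far left and is nonzero on the far right, is determined among such potentials, up to translation, by the modulus of its reflection coefficient.

\begin{remark}
For one layer with real contrasts and sharp interfaces, the classical formula
\[
\frac{F_V}{1-F_V}=\frac{(k-\kappa_2)^2}{4k\kappa_2}+\frac{v_1(v_1-v_2)}{4k\kappa_2}\cdot\frac{\sin^2(\kappa_1d_1)}{\kappa_1^2}
\]
shows how the twin is excluded. The substitution $v_1\mapsto v_2-v_1$ changes nothing on the right except $\kappa_1$. Thus the twins are separated only by refraction inside the layer, an effect that~\eqref{eq.born} discards.
\end{remark}

\begin{remark}
The recursion~\eqref{eq.parratt} also describes $s$-polarized light of vacuum wavenumber $k_0$, incident from vacuum at an angle $\theta$, with $k=k_0\cos\theta$ and $v_j=k_0^2(1-\varepsilon_j)$.
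Suppose that each permittivity satisfies $\varepsilon_j\geq1$ or $\im\varepsilon_j>0$, and that $\varepsilon_{n+1}\neq1$.
Then Theorem~\ref{thm.main} says that the reflectance at one wavelength, over any interval of angles, determines the stack.
\end{remark}

We next count measurements. A model with $n$ layers has $4n+3$ real parameters, or $2n+1$ if its contrasts are real and its interfaces are sharp.

\begin{theorem}[Number of measurements]\label{thm.samples}
Fix $n\geq0$, $a>0$ and an open interval $W\subset(a,\infty)$.
Let $\cM$ be the set of slab models with at most $n$ layers and $\re v_j<a^2$ for all $j$, and let $p=4n+3$.
\begin{enumerate}
\item If $V\in\cM$ is on a substrate, then for almost every $(k_1,\ldots,k_{p+1})\in W^{p+1}$, no other model in $\cM$ has the same reflectivity as $V$ at all the $k_l$.
\item For almost every $(k_1,\ldots,k_{2p+1})\in W^{2p+1}$, the same holds simultaneously for all $V\in\cM$ on a substrate.
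\item For any choice of fewer than $p$ points of $W$, almost every $n$-layer model in $\cM$ shares its reflectivity at these points with a continuum of other models in $\cM$.
\end{enumerate}
The three statements also hold with $p=2n+1$ if $\cM$ is restricted to real contrasts and sharp interfaces.
\end{theorem}

Thus the count in (1) is optimal up to one measurement.

Our last result concerns free-standing models. The \emph{reversal} $V^{\mathrm r}$ of such a model lists its layers and interfaces in the opposite order.

\begin{theorem}[Free-standing models]\label{thm.free}
\hfill
\begin{enumerate}
\item For every $m\geq1$ and every real $w\neq0$, there are $2^m$ distinct free-standing models with $2\cdot3^m-1$ layers, sharp interfaces and contrasts in $\{0,w\}$, all of which have the same reflectivity.
\item Let $V$ be free-standing, with $d_1,\ldots,d_n$ linearly independent over $\Q$. If a slab model $V'$ satisfies~\eqref{eq.data} on a set with an accumulation point in $I(V)\cap I(V')$, then $V'=V$ or $V'=V^{\mathrm r}$.
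\end{enumerate}
\end{theorem}

Part (1) shows that the substrate hypothesis in Theorem~\ref{thm.main} cannot be dropped. It carries the construction of homometric sets by reflecting a convolution factor~\cite{rosenblatt} over to the exact, nonlinear model.

The proof of Theorem~\ref{thm.main} writes $R_0=N/D$, where $N$ and $D$ are exponential sums with algebraic data.
Flipping zeros can change the numerator $N$, but a Wiener--Hopf argument shows that it cannot change the denominator $D$.
The slab structure then ties the two together.
If $k^2$ travels once around the origin, avoiding the other branch points, then $D$ turns into $N$ times an elementary factor, provided that there is a substrate.
Hence the numerator is not free after all.
The elementary factor is fixed by the first interface, and the layers are then recovered one at a time.

\section{Proofs}\label{sec.proofs}

Throughout, primed symbols refer to the model $V'$.

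\subsection{Preliminaries}

\subsubsection{Exponential sums}
For $(\lambda,s)\in\R^2$, let $e_{\lambda,s}(k)=\exp(i\lambda k-sk^2)$. We call $\lambda$ the \emph{frequency} of $e_{\lambda,s}$.
Let $\cO$ be the field of germs of meromorphic functions at $k=\infty$, that is, of convergent Laurent series in $1/k$.
Let $\cE$ be the ring of finite sums $\sum c_{\lambda,s}e_{\lambda,s}$ with $c_{\lambda,s}\in\cO$, viewed as functions of large $k$.

\begin{lemma}\label{lem.indep}
If $\sum c_{\lambda,s}e_{\lambda,s}$ vanishes on a real interval lying in a region $|k|>r$ where all its coefficients converge, then every $c_{\lambda,s}$ is zero.
\end{lemma}

\begin{proof}
By the identity theorem the sum vanishes for all $|k|>r$. At $k=it$ we have $|e_{\lambda,s}|=\exp(st^2-\lambda t)$, while a nonzero element of $\cO$ is comparable to a power of $t$. Among the nonzero terms, take those with the largest $s$, and among them the one with the smallest $\lambda$. This term dominates all the others as $t\to+\infty$, so the sum cannot vanish.
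\end{proof}

Let $\cA$ be the ring of finite sums of the $e_{\lambda,s}$ with constant coefficients; it is the group algebra of $\R^2$.
Order $\R^2$ lexicographically. The largest terms of two nonzero elements of $\cA$ multiply to give the largest term of their product, and similarly for the smallest terms.
Hence $\cA$ is an integral domain, its units are the elements $\zeta e_{\lambda,s}$ with $\zeta\in\C\setminus\{0\}$, and the highest frequency of a product is the sum of the highest frequencies of the factors.

By Lemma~\ref{lem.indep}, expanding the coefficients embeds $\cE$ in the ring $\cA((1/k))$ of formal Laurent series $f=\sum_{m\geq m_0}f_mk^{-m}$ with $f_m\in\cA$.
The symbol $O(k^{-m})$ refers to this expansion.
The frequencies of $f$ are those occurring in some $f_m$, and $\lead(f)$ is the first nonzero coefficient $f_m$. We have $\lead(fg)=\lead(f)\lead(g)$.

\begin{definition}
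A \emph{monomial} is an element $c\,e_{\lambda,s}\in\cE$ with $0\neq c\in\cO$.
\end{definition}

Monomials form a group. Multiplying $f$ by a monomial shifts all its frequencies by the same amount, and does not change the number of terms in $\lead(f)$.
Finally, let $f\mapsto f^\#$ be the ring involution that conjugates constants, fixes $k$, and sends $e_{\lambda,s}$ to $e_{-\lambda,s}$. For $f\in\cE$ and large real $k$, we have $ff^\#=|f|^2$.

\subsubsection{The transfer matrix}
Put
\[
A_j=\begin{pmatrix}1&\rho_j\\ \rho_j&1\end{pmatrix},\qquad
Z_j=\begin{pmatrix}1&0\\0&z_j\end{pmatrix},\qquad
M=A_0Z_1A_1\cdots Z_nA_n .
\]
Then~\eqref{eq.parratt} says that $R_0=N/D$, where $D=M_{11}$ and $N=M_{21}$. Let $x_0=0$, $x_j=d_1+\cdots+d_j$ and $L=x_n$.

For large $k$, the function $\kappa_j=k-v_j/(2k)+\cdots$ belongs to $\cO$. Also $\kappa_j\kappa_{j+1}=k^2-(v_j+v_{j+1})/2+O(k^{-2})$, and the fraction in~\eqref{eq.rho} equals $(v_{j+1}-v_j)/(\kappa_j+\kappa_{j+1})^2$.
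So $\rho_j$ and $z_j$ are monomials:
\begin{equation}\label{eq.mono}
\rho_j=k^{-2}\bigl(a_j+O(k^{-1})\bigr)e_{0,2\sigma_j^2},\qquad
z_j=\bigl(1+O(k^{-1})\bigr)e_{2d_j,0},
\end{equation}
where $a_j=\frac14(v_{j+1}-v_j)e^{\sigma_j^2(v_j+v_{j+1})}\neq0$. In particular, the entries of $M$ lie in $\cE$.

\begin{lemma}\label{lem.shape}
\hfill
\begin{enumerate}
\item $D=1+O(k^{-4})$, and the frequencies of $D-1$ lie in $(0,2L]$. If $n\geq1$, the part of $D$ of frequency $2L$ is $\rho_0\rho_nz_1\cdots z_n$.
\item The frequencies of $N$ lie in $[0,2L]$, and its part of frequency $0$ is $\rho_0$. Moreover, $N=k^{-2}(\nu+O(k^{-1}))$, where
\[
\nu=\sum_{j=0}^na_j\,e_{2x_j,\,2\sigma_j^2}.
\]
\item $\lead(M_{22})=e_{2L,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entry $M_{\alpha\beta}$ is a sum over sequences $(t_0,\ldots,t_{n+1})\in\{1,2\}^{n+2}$ with $t_0=\alpha$ and $t_{n+1}=\beta$.
A sequence contributes the product of the $\rho_j$ with $t_j\neq t_{j+1}$ and of the $z_j$ with $t_j=2$, $1\leq j\leq n$.
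By~\eqref{eq.mono}, a sequence with $q$ switches contributes a monomial of order $k^{-2q}$, whose frequency is the sum of the $2d_j$ over $1\leq j\leq n$ with $t_j=2$.

For $D$, the constant sequence contributes $1$. Every other sequence has at least two switches and positive frequency, and only $(1,2,\ldots,2,1)$ has frequency $2L$.
For $N$, the sequences with one switch contribute $\rho_jz_1\cdots z_j$, $0\leq j\leq n$. All others have at least three switches and positive frequency.
For $M_{22}$, the constant sequence contributes $z_1\cdots z_n$, and all others have at least two switches.
\end{proof}

\subsubsection{A single interface}
Write $E=k^2$ and $\kappa(v)=\sqrt{E-v}$.
The functions $\prod_{v\in T}\kappa(v)^{-1}$, for distinct finite sets $T\subset\C$, are linearly independent over the field $\C(E)$ of rational functions.
Indeed, continuation along loops around the points $v$ acts on them by distinct sign characters, and fixes $\C(E)$.

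Let $\rho(v,w,\sigma)$ denote the function $\rho_j$ of~\eqref{eq.rho} for $(v_j,v_{j+1},\sigma_j)=(v,w,\sigma)$, $v\neq w$. Since $\rho(v,w,\sigma)=(w-v)(\kappa(v)+\kappa(w))^{-2}e^{-2\sigma^2\kappa(v)\kappa(w)}$, differentiation gives
\begin{equation}\label{eq.logder}
\frac{d}{dE}\log\rho(v,w,\sigma)=-\frac{1+\sigma^2(2E-v-w)}{\kappa(v)\kappa(w)},
\qquad
\frac{d}{dE}\log z_j=\frac{id_j}{\kappa(v_j)} .
\end{equation}

\begin{lemma}\label{lem.interface}
Suppose that one of the following holds for all large real $k$:
\begin{enumerate}
\item $\rho(v,w',\sigma')=\rho(v,w,\sigma)$;
\item $|\rho(0,w',\sigma')|^2=c\,|\rho(0,w,\sigma)|^2$, where $c>0$ and $\im w,\im w'\leq0$.
\end{enumerate}
Then $w'=w$ and $\sigma'=\sigma$. In case (2), also $c=1$.
\end{lemma}

\begin{proof}
The numerator in the first formula of~\eqref{eq.logder} is never the zero polynomial. In case (1), linear independence therefore gives $\{v,w\}=\{v,w'\}$, and comparing numerators gives $\sigma'=\sigma$.

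In case (2), we have $\overline{\kappa(w)}=\kappa(\overline w)$ for large real $E$. So the logarithmic derivative of $|\rho(0,w,\sigma)|^2$ is
\[
-\frac{1+\sigma^2(2E-w)}{\kappa(0)\kappa(w)}-\frac{1+\sigma^2(2E-\overline w)}{\kappa(0)\kappa(\overline w)} .
\]
The two terms are independent if $w\notin\R$, and equal if $w\in\R$. Hence $\{w,\overline w\}=\{w',\overline{w'}\}$, and the sign condition forces $w'=w$. Comparing numerators gives $\sigma'=\sigma$, and then $c=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
We show in turn that $D'=D$, that $N'=N$, and that the parameters agree.

\subsubsection{Step 1. Recovering the denominator}
This step does not use the substrate.
It is an algebraic form of the Wiener--Hopf factorization behind logarithmic dispersion relations, arranged so that it also covers absorbing layers.

\begin{proposition}\label{prop.D}
Let $V,V'$ be any slab models that satisfy~\eqref{eq.data} on a set with an accumulation point in $I(V)\cap I(V')$. Then
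\[
b=0,\qquad L'=L,\qquad \nu'\nu'^\#=c\,\nu\nu^\#,\qquad D'=D,\qquad N'N'^\#=c\,NN^\# .
\]
\end{proposition}

\begin{proof}
The identity $|N'|^2|D|^2=(c|N|^2+b|D|^2)|D'|^2$ is real analytic in $k$, so it holds on the whole half-line $I(V)\cap I(V')$.
As $k\to+\infty$ we have $D,D'\to1$ and $N,N'\to0$, by~\eqref{eq.mono} and the proof of Lemma~\ref{lem.shape}. Hence $b=0$, and in $\cE$ we have
\begin{equation}\label{eq.cross}
N'N'^\#DD^\#=c\,NN^\#D'D'^\# .
\end{equation}

Let $\mathcal G$ be the set of series $1+\sum_{m\geq1}g_mk^{-m}$ in which each $g_m\in\cA$ has only positive frequencies.
It is a multiplicative group, since inverses are given by geometric series. By Lemma~\ref{lem.shape}(1), $Q=D'/D$ lies in $\mathcal G$.
Put $P=ck^4NN^\#$ and $P'=k^4N'N'^\#$. These are power series in $1/k$, and~\eqref{eq.cross} becomes
\begin{equation}\label{eq.WH}
PQ=P'\,(Q^\#)^{-1}.
\end{equation}
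The constant terms of the two sides are $P_0=c\,\nu\nu^\#$ and $P'_0=\nu'\nu'^\#$, whose highest frequencies are $2L$ and $2L'$. So $P_0=P_0'$ and $L=L'$.

By Lemma~\ref{lem.shape}(2), all frequencies of $P$ and $P'$ are at most $2L$. Those of $(Q^\#)^{-1}$ are at most $0$. Thus the right side of~\eqref{eq.WH} has no frequency above $2L$.
Suppose that $Q\neq1$, and write $Q=1+gk^{-m}+O(k^{-m-1})$ with $g\neq0$.
The coefficient of $k^{-m}$ on the left side of~\eqref{eq.WH} is $P_m+P_0g$.
Since $g$ has positive frequencies, the highest frequency of $P_0g$ exceeds $2L$, and it cannot cancel against $P_m$.
This contradiction shows that $Q=1$. Hence $D'=D$, and the last assertion follows from~\eqref{eq.cross}.
\end{proof}

\subsubsection{Step 2. Recovering the numerator}
Let $S\subset\C$ be the finite set consisting of $0$ and all contrasts of $V$ and $V'$.
Choose a large real $E_0$, and a loop $\gamma$ in $\C\setminus S$, based at $E_0$, that winds once around $0$ and has winding number zero around every other point of $S$.
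Continuation in the variable $E$ along $\gamma$ changes the sign of $\kappa_j$ if $v_j=0$, and fixes $\kappa_j$ otherwise.
The entries of $M$ and $M'$ can be continued along $\gamma$, because $\kappa_j^2\neq\kappa_{j+1}^2$ implies that $\kappa_j+\kappa_{j+1}$ never vanishes.

\begin{lemma}\label{lem.flip}
There is a monomial $u$ such that continuation along $\gamma$ sends $D$ to $uN$ if $V$ is on a substrate, and to $uM_{22}$ if $V$ is free-standing.
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $v_j\neq v_{j+1}$, at most one of $\kappa_j,\kappa_{j+1}$ changes sign.
If one does, then~\eqref{eq.rho} shows that $\rho_j$ becomes $\rho_j^{-1}$, so $A_j$ becomes
\[
\rho_j^{-1}JA_j=\rho_j^{-1}A_jJ .
\]
If $\kappa_j$ changes sign and $1\leq j\leq n$, then $Z_j$ becomes $z_j^{-1}JZ_jJ$.
For each such layer, the factors $J$ cancel:
\[
(A_{j-1}J)(JZ_jJ)(JA_j)=A_{j-1}Z_jA_j .
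\]
The root $\kappa_0=k$ always changes sign, which leaves a factor $J$ on the left. The root $\kappa_{n+1}$ changes sign exactly when $V$ is free-standing, and it then leaves a factor $J$ on the right.
So $M$ becomes $uJM$ or $uJMJ$, where $u$ is a product of some of the monomials $\rho_j^{-1}$ and $z_j^{-1}$. The lemma follows by taking the $(1,1)$ entry.
\end{proof}

Assume now that $V$ is on a substrate. We claim that
\begin{equation}\label{eq.h}
N'=hN,\qquad\text{where } h=\rho_0'/\rho_0 .
\end{equation}
If $n=0$, then $L'=L=0$. So $n'=0$, $N=\rho_0$ and $N'=\rho_0'$, and the claim is clear.

Let $n\geq1$, and continue the identity $D=D'$ along $\gamma$.
By Lemmas~\ref{lem.flip} and~\ref{lem.indep}, we obtain in $\cE$ either $uN=u'N'$ or $uN=u'M'_{22}$.
The second identity is impossible: by Lemma~\ref{lem.shape}, $\lead(N)=\nu$ has $n+1\geq2$ terms, while $\lead(M'_{22})$ has one.
So $N'=hN$ for the monomial $h=u/u'$.
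Both $N$ and $N'$ have lowest frequency $0$, so $h$ has frequency $0$. Comparing the parts of frequency $0$ gives $\rho_0'=h\rho_0$, which proves~\eqref{eq.h}.

Combining~\eqref{eq.h} with $N'N'^\#=cNN^\#$, we get $hh^\#=c$. That is, $|\rho_0'|^2=c|\rho_0|^2$ for large real $k$.
Lemma~\ref{lem.interface}(2) now gives $c=1$ and $\rho_0'=\rho_0$. Therefore $h=1$ and $N'=N$.

\subsubsection{Step 3. Recovering the layers}
The phase is now known, and we finish by layer stripping, a classical procedure (see~\cite{bruckstein}).
For $0\leq j\leq n$, let $(D_j,N_j)^T$ be the first column of $A_jZ_{j+1}\cdots Z_nA_n$.
As in Lemma~\ref{lem.shape}(2), $N_j$ has lowest frequency $0$, and its part of frequency $0$ is $\rho_j$.

Suppose that $(D_j,N_j)=(D_j',N_j')$ and $v_j=v_j'$. By Steps 1 and 2, this holds for $j=0$.
Then $\rho_j=\rho_j'$, so $v_{j+1}=v'_{j+1}$ and $\sigma_j=\sigma_j'$ by Lemma~\ref{lem.interface}(1).
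The matrix $A_j=A_j'$ is invertible for large real $k$, and
\[
A_j^{-1}\begin{pmatrix}D_j\\N_j\end{pmatrix}=
\begin{cases}(D_{j+1},\,z_{j+1}N_{j+1})^T&\text{if } j<n,\\[2pt] (1,0)^T&\text{if } j=n.\end{cases}
\]
The second entry is zero exactly when $j=n$. Hence $j=n$ if and only if $j=n'$, and in that case we are done.
Otherwise, the lowest frequency of the second entry is $2d_{j+1}=2d'_{j+1}$.
Thus $z_{j+1}=z'_{j+1}$, and so $(D_{j+1},N_{j+1})=(D'_{j+1},N'_{j+1})$.
By induction $V'=V$, which proves Theorem~\ref{thm.main}. \qed

\subsection{Proof of Theorem~\ref{thm.samples}}
The passage from an interval to finitely many samples uses a dimension count of the kind introduced for analytic systems by Sontag~\cite{sontag}. The form that we need is proved in Appendix~\ref{app.samples}.

\begin{lemma}\label{lem.samples}
Let $\Omega\subset\R^q$ be open, let $G$ be real analytic on $\Omega\times W$, and let $m>q$. For almost every $(k_1,\ldots,k_m)\in W^m$, the following holds for all $\theta\in\Omega$: if $G(\theta,k_l)=0$ for $l=1,\ldots,m$, then $G(\theta,\cdot)\equiv0$.
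\end{lemma}

For $r\leq n$, the $r$-layer models in $\cM$ lie in the convex open set $U_r$ of parameter vectors subject only to the conditions $\re v_j<a^2$. Its dimension is at most $p$.
Since $\re(k^2-v_j)>0$, the functions $N$ and $D$ are real analytic on $U_r\times W$. Put
\[
G(V,V',k)=|N|^2|D'|^2-|N'|^2|D|^2 .
\]
If $F_V(k)=F_{V'}(k)$, then $G(V,V',k)=0$.
If $V,V'\in\cM$ are distinct and $V$ is on a substrate, then $G(V,V',\cdot)\not\equiv0$ by Theorem~\ref{thm.main}.
For (1), fix $V$ and apply Lemma~\ref{lem.samples} with $\Omega=U_r$, for each $r\leq n$.
For (2), apply it with $\Omega=U_r\times U_{r'}$, for each $r,r'\leq n$.

For (3), fix $k_1,\ldots,k_m$ with $m<p$. Each $D(k_l)$ is analytic on $U_n$, and equals $1$ when all contrasts vanish.
So the map $V\mapsto(F_V(k_l))_{l=1}^m$ is defined, and has its maximal rank, outside the zero set of a nonzero analytic function on $U_n$. That zero set is null.
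By the constant rank theorem, the fiber through any other point is locally a manifold of dimension at least $p-m>0$.
Almost every $n$-layer model of $\cM$ is an interior point of the set of such models in $U_n$, and (3) follows.
The same arguments apply with real contrasts and sharp interfaces. \qed

\subsection{Proof of Theorem~\ref{thm.free}}

\subsubsection{Exact ambiguities}

\begin{lemma}\label{lem.blocks}
Let $B$ be a free-standing model with real contrasts. Let $V$ consist of one or more copies of $B$, separated by layers of the ambient medium of arbitrary positive thicknesses. Let $\widetilde V$ be obtained by replacing every copy by $B^{\mathrm r}$, keeping the separating layers in place. Then $F_{\widetilde V}=F_V$.
\end{lemma}

\begin{proof}
By analyticity it is enough to consider large real $k$. Let $X$ be the transfer matrix of $B$, and let $K=\diag(1,-1)$.
Reversing an interface replaces $\rho_j$ by $-\rho_j$, and hence $A_j$ by $KA_jK$. So the transfer matrix of $B^{\mathrm r}$ is
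\[
KX^TK=\begin{pmatrix}X_{11}&-X_{21}\\-X_{12}&X_{22}\end{pmatrix}.
\]
Each $\rho_j$ is real and each $z_j$ has modulus one, so $\overline{A_j}=JA_jJ$ and $\overline{Z_j}=z_j^{-1}JZ_jJ$.
Hence $\overline X$ is a unimodular multiple of $JXJ$, and $|X_{12}|=|X_{21}|$.
Outside the discrete set where $X_{21}=0$, put $\omega=-X_{12}/X_{21}$ and $\Gamma=\diag(1,\omega)$. Then $|\omega|=1$ and $KX^TK=\Gamma X\Gamma^{-1}$.
The matrices of the separating layers are diagonal, so they commute with $\Gamma$.
Therefore $\widetilde M=\Gamma M\Gamma^{-1}$, which gives $\widetilde D=D$ and $\widetilde N=\omega N$.
\end{proof}

Choose sets $\Delta_1,\ldots,\Delta_m$, each equal to $\{0,1,3\}$ or $\{0,2,3\}$.
Let $V(\Delta_1,\ldots,\Delta_m)$ be the free-standing model with sharp interfaces that has contrast $w$ on the intervals
\[
[t,t+1],\qquad t=2\sum_{l=1}^m\delta_l4^{l-1},\quad \delta_l\in\Delta_l,
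\]
and contrast $0$ between them.
It has $2\cdot3^m-1$ layers. By uniqueness of base $4$ expansions, the $2^m$ choices give distinct models.

For $1\leq r\leq m$, the block $B=V(\Delta_1,\ldots,\Delta_r)$ has thickness $2\cdot4^r-1$, and $V(\Delta_1,\ldots,\Delta_m)$ consists of copies of $B$ placed at multiples of $2\cdot4^r$.
Reversing $B$ replaces each digit $\delta_l$ with $l\leq r$ by $3-\delta_l$, and so switches each of $\Delta_1,\ldots,\Delta_r$ to the other set.
By Lemma~\ref{lem.blocks}, this operation preserves the reflectivity. The operations for $r=1,\ldots,m$ connect all $2^m$ choices, which proves part (1).

\subsubsection{Generic uniqueness}
Let $V$ and $V'$ be as in part (2). Then $V'$ is free-standing, for otherwise Theorem~\ref{thm.main}, with the roles exchanged, would give $V=V'$. In particular $n,n'\geq1$.
By Proposition~\ref{prop.D} and Lemma~\ref{lem.shape}(1),
\[
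\rho_0\rho_nz_1\cdots z_n=\rho_0'\rho'_{n'}z_1'\cdots z'_{n'} .
\]
Take logarithmic derivatives using~\eqref{eq.logder}.
The interface terms involve products of two distinct square roots, and the layer terms involve single square roots. Linear independence therefore gives
\begin{equation}\label{eq.totals}
\sum_{j:\,v_j=v}d_j=\sum_{j:\,v_j'=v}d_j'\qquad\text{for every } v\in\C,
\end{equation}
where $j$ runs over the layers.

Suppose that $n=1$. By~\eqref{eq.totals}, every layer of $V'$ has contrast $v_1$. Hence $n'=1$ and $d_1'=d_1$.
The part of $\nu\nu^\#$ of frequency $0$ is $|a_0|^2e_{0,4\sigma_0^2}+|a_1|^2e_{0,4\sigma_1^2}$.
So $\nu'\nu'^\#=c\nu\nu^\#$ gives $\{\sigma_0',\sigma_1'\}=\{\sigma_0,\sigma_1\}$, and $V'$ is $V$ or $V^{\mathrm r}$.

For $n\geq2$ we use the following fact, which is proved in Appendix~\ref{app.prime}.

\begin{lemma}\label{lem.prime}
If $n\geq2$ and $d_1,\ldots,d_n$ are linearly independent over $\Q$, then $\nu$ is a prime element of $\cA$.
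\end{lemma}

Since $\nu'\nu'^\#=c\nu\nu^\#$, it follows that $\nu'=f\nu$ or $\nu'^\#=f\nu$ for some $f\in\cA$.
In both cases $ff^\#=c$. So $f$ is a unit $\zeta e_{\lambda,s}$, and $ff^\#=|\zeta|^2e_{0,2s}$ forces $s=0$.
Comparing the exponents $(2x_j,2\sigma_j^2)$ of $\nu$ with those of $\nu'$, we see that $n'=n$, and that $V'$ has the same thicknesses and roughnesses as $V$ in the first case, and as $V^{\mathrm r}$ in the second.
Finally, distinct subsets of the $d_j$ have distinct sums. So~\eqref{eq.totals} shows that layers of equal thickness in $V$ and $V'$ have equal contrast. Hence $V'=V$ or $V'=V^{\mathrm r}$. \qed

\section{Remaining questions}\label{sec.open}

Theorem~\ref{thm.main} settles the uniqueness question for slab models on a substrate, but Theorem~\ref{thm.free} is not a complete classification in the free-standing case.
We do not know whether every ambiguity between free-standing models with real contrasts and sharp interfaces is a composition of the block reversals of Lemma~\ref{lem.blocks}.
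By Proposition~\ref{prop.D}, such an ambiguity forces the two models to have the same denominator $D$.

The second question is quantitative.
Step 2 relies on analytic continuation around a branch point, and the curves of twin models can be very close~\cite{munteanu}.
It would be useful to bound their separation from below in terms of the contrasts, the number of layers and the measured range of $k$. Such a bound would tell how many photons or neutrons are needed to distinguish them.

\appendix

\section{Proof of Lemma~\ref{lem.samples}}\label{app.samples}

For $\mathbf r=(r_1,\ldots,r_m)$ with all $r_l\geq1$, let $Y_{\mathbf r}\subset\Omega\times W^m$ be the set of points $(\theta,k_1,\ldots,k_m)$ such that
\[
\partial_k^{\,r_l-1}G(\theta,k_l)=0,\qquad \partial_k^{\,r_l}G(\theta,k_l)\neq0,\qquad l=1,\ldots,m.
\]
The Jacobian of the $m$ equations with respect to $(k_1,\ldots,k_m)$ is diagonal and invertible on $Y_{\mathbf r}$. So $Y_{\mathbf r}$ is empty or a smooth manifold of dimension $q$.
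Since $q<m$, its projection to $W^m$ is a null set, and so is the union of these projections over the countably many $\mathbf r$.

If $G(\theta,\cdot)\not\equiv0$ and $G(\theta,k_l)=0$ for all $l$, then each $k_l$ is a zero of some finite order $r_l$, by analyticity. Hence $(\theta,k_1,\ldots,k_m)\in Y_{\mathbf r}$, and $(k_1,\ldots,k_m)$ lies in that null set. \qed

\section{Proof of Lemma~\ref{lem.prime}}\label{app.prime}

The element $\nu$ has more than one term, so it is not a unit. Let $g_j=(2x_j,2\sigma_j^2)$ be its exponents.
The vectors $g_1-g_0,\ldots,g_n-g_0$ are linearly independent over $\Q$, because their first coordinates are.

Suppose that $\nu f_0=f_1f_2$ in $\cA$.
The exponents of $\nu,f_0,f_1,f_2$ span a finite-dimensional $\Q$-vector space. Extend the vectors $g_j-g_0$ to a basis of this space.
For a suitable integer $m\geq1$, all these exponents lie in the free abelian group generated by the basis vectors divided by $m$.
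The group algebra of this group is a Laurent polynomial ring $\C[y_1^{\pm1},\ldots,y_r^{\pm1}]\subset\cA$ with $r\geq n$. In it, $\nu$ is a unit times
\[
a_0+a_1y_1^m+\cdots+a_ny_n^m .
\]
All the $a_j$ are nonzero, so the homogenization of this polynomial defines a smooth hypersurface in $\mathbb P^n$.
Since $n\geq2$, any two hypersurfaces in $\mathbb P^n$ meet, so a nontrivial factorization would produce a singular point.
Hence the polynomial is irreducible, and it is a prime element of the Laurent polynomial ring, which has unique factorization.
Therefore $\nu$ divides $f_1$ or $f_2$. \qed

\end{document}
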